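\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\ol{\overline}
\newcommand\ot{\otimes}
\newcommand\id{\operatorname{id}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Fam{\operatorname{Fam}}
\newcommand\ev{\operatorname{ev}}
\newcommand\db{\operatorname{db}}
\newcommand\op{{\operatorname{op}}}
\newcommand\eps{\varepsilon}
\newcommand\WLC{\mathcal W_\ell}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
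\newcommand\cU{\mathcal U}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}

\begin{document}
\title[Duals and doubles under one-sided finiteness]{Duals and doubles of Hopf algebroids that are finite on one side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T99, 18M05}
\keywords{bialgebroid, Hopf algebroid, duality, Drinfeld double}

\begin{abstract}
Let $H$ be a left finite $\times_R$-Hopf algebra. Schauenburg proved that its skew dual and its Drinfeld double are $\times_R$-Hopf if $H$ is also anti-Hopf and right finite. We show that flatness suffices in place of right finiteness. We also show, with neither extra hypothesis, that the double is Hopf whenever the dual is.

Flatness cannot be omitted: over every nonzero commutative ring there is a left finite $H$ that is Hopf and anti-Hopf, although neither its dual nor its double is Hopf. Two more examples show that the anti-Hopf hypothesis cannot be omitted either, and that right finiteness is not a necessary condition.
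\end{abstract}
\maketitle

\section{Introduction}

A $\times_R$-bialgebra in the sense of Takeuchi \cite{Tak}, also called a bialgebroid, is a version of a bialgebra over a noncommutative base algebra $R$; see \cite{Boh} for a survey. Several conditions that are left-right symmetric for finite-dimensional bialgebras come in two versions in this setting. A bialgebroid $H$ can be left finite or right finite, and it can be Hopf or anti-Hopf. One condition from each pair is enough to construct the skew dual $H^\vee$ and the Drinfeld double $D(H)$: both exist if $H$ is left finite and Hopf \cite{Sch00}.

For such an $H$, Schauenburg \cite[Theorems 2.1--2.3]{Sch17} proved that $H^\vee$ is anti-Hopf, and that $D(H)$ is anti-Hopf if $H$ is. He also proved that $H^\vee$ and $D(H)$ are Hopf if $H$ is both anti-Hopf and right finite. Three questions remain:
\begin{itemize}
\item Can the two extra hypotheses be weakened?
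\item Can either of them be dropped?
\item Are they necessary for the conclusion?
\end{itemize}

The answers are yes, no, and no. Right finiteness can be replaced by either of two flatness conditions, and the Hopf property passes from the dual to the double unconditionally. Our main example, however, is left finite, Hopf and anti-Hopf, and neither its dual nor its double is Hopf. Thus the two questions that open \cite{Sch17}, taken literally, have negative answers even for anti-Hopf $H$. A second example is Hopf and finite on both sides, and its double is neither Hopf nor anti-Hopf. In a third, all of $H$, $H^\vee$ and $D(H)$ are Hopf and anti-Hopf, but $H$ is not right finite. This last example is covered by our Theorem~\ref{thm:dual}, and not by the hypotheses of \cite{Sch17}.

Kowalzig \cite{Kow} found an explicit formula for the anti-Hopf structure of the dual. Chemla, Gavarini and Kowalzig \cite{CGK}, following Ph\`ung, identified left with right comodules when $H$ is Hopf, anti-Hopf and projective on both sides. Han and Schauenburg \cite[Lemma 5.5]{HS} inverted Yetter--Drinfeld half-braidings under flatness assumptions. The implication (b)$\Rightarrow$(e) in Theorem~\ref{thm:flat} is of the same nature as these last two results. The closest counterexample known to us is due to Calder\'on, Higuera and Rubiano \cite[Theorem 4.8]{CHR}. It is a one-sided Hopf monad on a rigid category of diagrams, built from a family closed under left but not right duals. We too use such a family, but we need a category of bimodules as the base, and our main example is Hopf on both sides.

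The base algebras of our examples are very large, and we do not know whether the main example has a finite-dimensional counterpart. Nor do we know whether $H^\vee$ must be Hopf when $D(H)$ is.

\section{Hopf properties of the dual and the double}\label{sec:main}

This section states the results and reduces them to the categorical statements of Section~\ref{sec:cat} and the constructions of Section~\ref{sec:ex}.

Fix a commutative ring $k$ and a $k$-algebra $R$, and put $\ol R=R^\op$. Let $\cB$ be the category of $R$-bimodules, with tensor product $\ot=\ot_R$ and unit $I=R$. Let $H$ be a $\times_R$-bialgebra with source $s\colon R\to H$, target $t\colon\ol R\to H$, counit $\eps$ and comultiplication $h\mapsto h_1\ot h_2$. Its left modules form a monoidal category $\cC$. The forgetful functor $\cU\colon\cC\to\cB$, given by $rvr'=s(r)t(r')v$, is strict monoidal.

Write $H\ot_s-$ and $H\ot_t-$ for induction along $s$ and $t$. For $V\in\cC$ there are $H$-linear maps
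\begin{align*}
\beta_V&\colon H\ot_tV\to H\ot V,&h\ot v&\mapsto h_1\ot h_2v,\\
\gamma_V&\colon H\ot_sV\to V\ot H,&h\ot v&\mapsto h_1v\ot h_2.
\end{align*}
One calls $H$ \emph{Hopf} if $\beta_H$, equivalently every $\beta_V$, is bijective, and \emph{anti-Hopf} if the same holds for $\gamma$. It is \emph{left finite} if it is finitely generated projective as a left $\ol R$-module, and \emph{right finite} if it is so as a left $R$-module.

Let $H$ be left finite and Hopf. The $\times_R$-bialgebras $H^\vee$ and $D(H)$ are determined by their module categories, which are the left weak centralizers $\WLC(\cU)$ and $\WLC(\Id_\cC)$; see \cite{Sch00} and \cite[Section 2]{Sch17}. For a right $R$-module $Y$ let $K(Y)=\Hom_{\ol R}(H,Y)$ be the coinduced $H$-module, with action $(gf)(h)=f(hg)$. Put $A=K(R)$, and define for $V\in\cC$
\[
\theta_V\colon A\ot V\to K(V),\qquad \theta_V(f\ot v)(h)=s(f(h_1))h_2v.
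\]
The Hopf property of the dual is governed by $\theta_A$, whereas the hypotheses of \cite{Sch17} turn out to be a condition on $\theta_H$.

\begin{Thm}\label{thm:dual}
Let $H$ be a left finite $\times_R$-Hopf algebra. Then $H^\vee$ is Hopf if and only if $\theta_A$ is bijective. This holds, for instance, if $A$ is the left dual of an $H$-module. Whenever $H^\vee$ is Hopf, so is $D(H)$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:theta}, the map $\beta_{H^\vee}$ of the bialgebroid $H^\vee$ is the half-braiding $\sigma_{H^\vee,A}$, which is $\theta_A$. Half-braidings are invertible at left duals. The last assertion is Corollary~\ref{cor:double}(iii).
\end{proof}

\begin{Thm}\label{thm:flat}
For a left finite $\times_R$-Hopf algebra $H$ the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is anti-Hopf and right finite.
\item[(b)] $H$ is anti-Hopf and flat as a left $R$-module.
\item[(c)] $H^\vee$ is Hopf and left finite.
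\item[(d)] $H^\vee$ is Hopf and flat as a left $\ol R$-module.
\item[(e)] Every half-braiding in $\WLC(\cU)$ is invertible.
\item[(f)] $\theta_H$ is surjective.
\end{enumerate}
These conditions also hold if $H$ is flat as a right $\ol R$-module and $\gamma_H$ is surjective. They imply that $H^\vee$ and $D(H)$ are both Hopf and anti-Hopf.
\end{Thm}
\begin{proof}
Proposition~\ref{prop:sflat} gives (a)$\Leftrightarrow$(b).

We have $\theta_V=\sigma_{H^\vee,V}$, and $\sigma_{X,V}$ is a natural transformation between functors cocontinuous in the $H^\vee$-module $X$. So (e) holds if and only if all $\theta_V$ are bijective. By Lemma~\ref{lem:surj} this is equivalent to (f).

If $H$ is anti-Hopf, then $\cU$ preserves left inner hom-functors, and Lemma~\ref{lem:theta}(iv) identifies $\theta_H$ with the canonical map
\[\Hom_R(H,R)\ot H\to\Hom_R(H,H)\]
for the left $R$-module $H$. This map is surjective exactly when $H$ is right finite. Since (e) implies that $H$ is anti-Hopf by Lemma~\ref{lem:theta}(i), conditions (a), (e) and (f) are equivalent.

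If they hold, then $H^\vee$ is Hopf by Theorem~\ref{thm:dual}. As a left $\ol R$-module, $H^\vee$ equals $A\cong\Hom_R(H,R)$, which is finitely generated projective. This gives (c), and hence (d).

Assume (d). The functor $K$ is exact and cocontinuous, so bijectivity of $\theta_A$ implies bijectivity of $\theta_{K(Y)}$ for all $Y$. Every $V\in\cC$ embeds in $K(V)$, and is therefore the kernel of a morphism between two coinduced modules. Both $K$ and $A\ot-$ are exact, so $\theta_V$ is bijective. This gives (e).

The sufficient condition is Proposition~\ref{prop:tflat}. The last assertion follows from Theorem~\ref{thm:dual} and the two anti-Hopf results of \cite{Sch17} quoted in the introduction.
\end{proof}

For example, over a von Neumann regular base $R$ the dual is Hopf if and only if $H$ is anti-Hopf, and no second finiteness condition need be assumed. Over a general base this fails. In the next three theorems $k$ is any nonzero commutative ring.

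\begin{Thm}\label{thm:ex1}
There are a $k$-algebra $R$ and a left finite $\times_R$-bialgebra $H$ that is Hopf and anti-Hopf, such that neither $H^\vee$ nor $D(H)$ is Hopf.
\end{Thm}
\begin{proof}
Take $H_\ZZ$ from Proposition~\ref{prop:Hb}. Its double is not Hopf by Proposition~\ref{prop:nothopf}, so its dual is not Hopf by Theorem~\ref{thm:dual}.
\end{proof}

\begin{Thm}\label{thm:ex2}
There are a $k$-algebra $R$ and a left and right finite $\times_R$-Hopf algebra $H$ such that $H^\vee$ is not Hopf, and $D(H)$ is neither Hopf nor anti-Hopf.
\end{Thm}
\begin{proof}
Take $H_\NN$ from Proposition~\ref{prop:Hb}, and use Propositions~\ref{prop:nothopf} and~\ref{prop:notanti} with Theorem~\ref{thm:dual}.
\end{proof}

\begin{Thm}\label{thm:ex3}
There are a $k$-algebra $R$ and a left finite $\times_R$-bialgebra $H$ that is not right finite, such that $H$, $H^\vee$ and $D(H)$ are all Hopf and anti-Hopf.
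\end{Thm}
\begin{proof}
Take $H$ from Proposition~\ref{prop:third}. Its dual and double are Hopf by Theorem~\ref{thm:dual} and anti-Hopf by \cite{Sch17}. It violates condition (f) of Theorem~\ref{thm:flat}, so it is not right finite.
\end{proof}

\section{Half-braidings in centralizer categories}\label{sec:cat}

Throughout this section $H$ is left finite and Hopf.

\subsection{Categorical background}

Associativity constraints are suppressed. A left dual $W^*$ comes with $\ev\colon W^*\ot W\to I$ and $\db\colon I\to W\ot W^*$; if it exists, $W$ is called left rigid. We write $[X,-]_\ell$ and $[X,-]_r$ for the right adjoints of $X\ot-$ and $-\ot X$.

A bialgebroid is Hopf if and only if its forgetful functor preserves $[-,-]_r$, and anti-Hopf if and only if that functor preserves $[-,-]_\ell$ \cite[Theorem 3.5]{Sch00}. Consequently an $H$-module $W$ that is finitely generated projective as a right $R$-module is left rigid, with $W^*=[W,I]_r$. This applies to $W=H$. The mirror statement holds for anti-Hopf bialgebroids.

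Let $\cF\colon\cC\to\cD$ be either $\cU$ or $\Id_\cC$; we omit it from formulas. An object of $\WLC(\cF)$ is an object $X\in\cD$ with a \emph{half-braiding}. This is a family $\sigma_{X,V}\colon X\ot V\to V\ot X$, natural in $V\in\cC$ and not necessarily invertible, such that
\[
\sigma_{X,I}=\id,\qquad\sigma_{X,V\ot W}=(V\ot\sigma_{X,W})(\sigma_{X,V}\ot W).
\]
Tensor products are given by $\sigma_{X\ot Y,V}=(\sigma_{X,V}\ot Y)(X\ot\sigma_{Y,V})$. For left rigid $W$, the map
\[
\sigma^\flat_{X,W}=(\ev\ot X\ot W^*)(W^*\ot\sigma_{X,W}\ot W^*)(W^*\ot X\ot\db)
\]
is inverse to $\sigma_{X,W^*}$ \cite[Section 3.1]{Sch17}.

The objects of $\WLC(\cU)$ are the left $H$-comodules, with $\sigma(x\ot v)=x_{-1}v\ot x_0$. The skew dual $H^\vee=\Hom_{\ol R}(H,R)$ acts on them by $f\cdot x=f(x_{-1})x_0$. Its unit is $\eps$, and its multiplication, source and target are
\[
(f\cdot g)(h)=f\bigl(s(g(h_1))h_2\bigr),\quad s^\vee(r)(h)=r\eps(h),\quad t^\vee(r)(h)=\eps(hs(r)).
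\]
The regular $H^\vee$-module therefore has the bimodule structure
\begin{equation}\label{eq:bimod}
(rfr')(h)=rf(ht(r')).
\end{equation}
In particular $H^\vee$ is right finite, it equals $A$ as a right $R$-module, and $Y\ot H^\vee\cong K(Y)$ by $y\ot f\mapsto yf(-)$.

\subsection{Free objects in centralizer categories}

We use a one-sided form of the central monad of Day and Street \cite{DS} and Brugui\`eres and Virelizier \cite{BV}, together with the Hopf operators of \cite{BLV}. Let $L$ be left adjoint to the forgetful functor $\WLC(\cF)\to\cD$. For $Y\in\cD$ and $X\in\WLC(\cF)$, the unit $Y\to L(Y)$ induces morphisms
\[
\Phi_{Y,X}\colon L(Y\ot X)\to L(Y)\ot X,\qquad\Psi_{X,Y}\colon L(X\ot Y)\to X\ot L(Y)
\]
in $\WLC(\cF)$. Let $\cP$ be an essentially small full monoidal subcategory of $\cC$ that contains $H$ and consists of left rigid modules. The tensor powers of $H$ form one such subcategory.

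\begin{Prop}\label{prop:free}
We have $L(Y)=\int^{W\in\cP}W^*\ot Y\ot W$. The coend maps $\iota_W$ satisfy
\begin{align}
\sigma_{L(Y),W}(\iota_V\ot W)&=(W\ot\iota_{V\ot W})(\db\ot V^*\ot Y\ot V\ot W),\label{eq:sigmaL}\\
\Phi_{Y,X}\,\iota_W&=(\iota_W\ot X)(W^*\ot Y\ot\sigma_{X,W}).\label{eq:Phi}
\end{align}
The morphisms $\Psi_{X,Y}$ are invertible.
\end{Prop}
\begin{proof}
All functors in the definition of a half-braiding are cocontinuous in each variable, and $\cP$ contains the regular module. So a half-braiding defined on $\cP$ extends uniquely to $\cC$.

By duality, a half-braiding on $\cP$ is the same as a dinatural family
\[a_W=(\ev\ot X)(W^*\ot\sigma_{X,W})\colon W^*\ot X\ot W\to X\]
with $a_I=\id$ and $a_{V\ot W}=a_W(W^*\ot a_V\ot W)$. The coend carries such a family, defined by $a_W(W^*\ot\iota_V\ot W)=\iota_{V\ot W}$. It is free on $Y$ with unit $\iota_I$: the unique extension of $\varphi\colon Y\to X$ has components $a_W(W^*\ot\varphi\ot W)$.

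Formula \eqref{eq:sigmaL} restates the definition of the family on the coend. Applying the extension formula to $\iota_I\ot X$ gives \eqref{eq:Phi}, and applying it to $X\ot\iota_I$ gives
\[\Psi_{X,Y}\,\iota_W=(X\ot\iota_W)(\sigma^\flat_{X,W}\ot Y\ot W).\]
Thus $\Psi_{X,Y}$ is the coend of a natural isomorphism.
\end{proof}

\begin{Cor}\label{cor:double}
Take $\cF=\Id_\cC$, and let $X$ range over $\WLC(\Id_\cC)$.
\begin{enumerate}
\item[(i)] $D(H)$ is Hopf if and only if $\Phi_{V,X}$ is invertible for all $V\in\cC$ and all $X$.
\item[(ii)] $D(H)$ is anti-Hopf if and only if $L(\gamma_X)$ is invertible for all $X$.
\item[(iii)] If $H^\vee$ is Hopf, then so is $D(H)$.
\end{enumerate}
\end{Cor}
\begin{proof}
Composing left adjoints gives $D(H)=L(H)$ and $D(H)\ot_tX=L(H\ot_tX)$, and likewise for $s$. The maps $\beta_X$ and $\gamma_X$ of the bialgebroid $D(H)$ are $\Phi_{H,X}\circ L(\beta_X)$ and $\Psi_{X,H}\circ L(\gamma_X)$. Indeed, all these maps are $D(H)$-linear, and they agree on the generators $1\ot x$. Since $\beta_X$ and $\Psi_{X,H}$ are invertible, we get (ii), and also (i) by cocontinuity in $V$.

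Now consider $\Phi$ for $\cF=\cU$. At the free bimodule $Y=R\ot_kR$ it is the map $\beta_X$ of $H^\vee$. If $H^\vee$ is Hopf, it is therefore invertible for every $Y\in\cB$. The functor $\cU$ preserves coends and duals, so by \eqref{eq:Phi} it sends $\Phi_{V,X}$ for $\Id_\cC$ to $\Phi_{V,X}$ for $\cU$. Hence (i) applies.
\end{proof}

\subsection{Invertibility of half-braidings}

\begin{Lem}\label{lem:theta}
Let $V\in\cC$ and $X\in\WLC(\cU)$.
\begin{enumerate}
\item[(i)] For the regular comodule $H$ we have $\sigma_{H,V}=\gamma_V$.
\item[(ii)] For the regular $H^\vee$-module we have $\sigma_{H^\vee,V}=\theta_V$.
\item[(iii)] The map $\beta_X$ of the bialgebroid $H^\vee$ is $\sigma_{X,A}$.
\item[(iv)] We have $K(V)=[H,V]_\ell$, and $\theta_V$ is the canonical morphism $[H,I]_\ell\ot V\to[H,V]_\ell$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) The right $R$-action on the comodule $H$ is right multiplication through $s$, and $\sigma(h\ot v)=h_1v\ot h_2$.

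(ii) The element $g_{-1}v\ot g_0$ corresponds to $h\mapsto t(g_0(h))g_{-1}v$ in $K(V)$. We have $t(g_0(h))g_{-1}=s(g(h_1))h_2$, because every $f\in H^\vee$ takes the value $(f\cdot g)(h)$ on both sides.

(iii) Since $(f\cdot t^\vee(r))(h)=f(hs(r))$, the flip identifies $H^\vee\ot_{t^\vee}X$ with $X\ot A$. The image of $f\ot x$ under $\beta_X$ is
\[
f\cdot(\eps\ot x)=f(\eps_{-1}x_{-1})\eps_0\ot x_0=\bigl((x_{-1}f)\cdot\eps\bigr)\ot x_0=x_{-1}f\ot x_0.
\]

(iv) Using $\beta_Z$ we get $\cC(H\ot Z,V)\cong\Hom_{\ol R}(Z,V)\cong\cC(Z,K(V))$. The resulting evaluation $H\ot K(V)\to V$ sends $1\ot\varphi$ to $\varphi(1)$. So the canonical morphism $c$ is $H$-linear and satisfies $c(f\ot v)(1)=f(1)v$. Hence $c(f\ot v)(h)=c(h_1f\ot h_2v)(1)=\theta_V(f\ot v)(h)$.
\end{proof}

\begin{Lem}\label{lem:surj}
If $\theta_H$ is surjective, then every $\theta_V$ is bijective.
\end{Lem}
\begin{proof}
We use the usual argument for Morita contexts. Write $\langle p,\varphi\rangle$ for the evaluation $H\ot[H,V]_\ell\to V$, and $\odot$ for the inner composition $[H,H]_\ell\ot[H,V]_\ell\to[H,V]_\ell$. By Lemma~\ref{lem:theta}(iv) and adjunction,
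\[
\langle p,\theta_V(f\ot v)\rangle=\langle p,f\rangle v,\qquad
\theta_H(f\ot p)\odot\varphi=\theta_V(f\ot\langle p,\varphi\rangle).
\]
Choose $\sum f_i\ot p_i$ mapping to the unit of $[H,H]_\ell$, and put $\psi(\varphi)=\sum f_i\ot\langle p_i,\varphi\rangle$. The second identity gives $\theta_V\psi=\id$. For $V=I$ this says $\sum f_i\langle p_i,f\rangle=f$. The first identity then gives $\psi\theta_V=\id$.
\end{proof}

\begin{Prop}\label{prop:sflat}
If $H$ is anti-Hopf and flat as a left $R$-module, then it is right finite.
\end{Prop}
\begin{proof}
Let $N$ denote $H$ as a left $R$-module. The $H$-module
\[H\ot_sN\cong H\ot H\cong H\ot_tH\]
is finitely generated projective. So $\Hom_R(N,-)$ preserves filtered colimits of $H$-modules.

The sequence of $R$-bimodules
\[
0\to R\xrightarrow{\ s\ }H\xrightarrow{\ h\mapsto h\ot1-1\ot h\ }H\ot_sH
\]
is exact. Indeed $\eps s=\id$, and applying $g\ot h\mapsto gs(\eps(h))$ to an equation $h\ot1=1\ot h$ gives $h=s(\eps(h))$. Hence for a flat left $R$-module $Y$ we have, naturally in $Y$,
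\[
\Hom_R(N,Y)=\ker\bigl(\Hom_R(N,H\ot_sY)\to\Hom_R(N,H\ot_sH\ot_sY)\bigr).
\]
Thus $\Hom_R(N,-)$ preserves filtered colimits of flat modules. By Lazard's theorem $N$ is a filtered colimit of finitely generated free modules, so $\id_N$ factors through one of them.
\end{proof}

\begin{Prop}\label{prop:tflat}
If $H$ is flat as a right $\ol R$-module and $\gamma_H$ is surjective, then $\theta_H$ is surjective.
\end{Prop}
\begin{proof}
We work in the category of $H^\vee$-modules, with regular module $Q$. Since $H^\vee$ is anti-Hopf and right finite, $Q=E^*$ for $E=[Q,I]_\ell=\Hom_R(Q,R)$. By \eqref{eq:bimod}, $E$ is $H$ with left $R$-action $h\mapsto ht(r)$, so it is flat over $R$. Hence $E\ot Q\cong H^\vee\ot_{s^\vee}E$ is a flat $H^\vee$-module.

The functor $-\ot E$ has the exact right adjoint $-\ot Q$. It therefore preserves projective modules, and by Lazard's theorem flat ones. So the retract $E$ of $E\ot Q\ot E$ is a flat $H^\vee$-module.

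The module $I$ is finitely presented, because the kernel of the counit of $H^\vee$ is finitely generated already over $R$. Since $\Hom(E,X)\cong\Hom(I,X\ot Q)$, the module $E$ is finitely presented too. Thus $E$ is a direct summand of some $Q^n$, and $Q=[E,I]_r$ is a direct summand of $[Q,I]_r^{\,n}$.

Finally, $[Q,I]_r$ represents the functor
\[X\mapsto\Hom(X\ot Q,I)\cong\Hom(H^\vee\ot_{s^\vee}X,I)\cong\Hom_R(X,R),\]
so it is the cofree comodule $H$. By Lemma~\ref{lem:theta}(i) and (ii), $\theta_H$ is a direct summand of a sum of copies of $\gamma_H$.
\end{proof}

\section{Hopf algebroids from monotone maps}\label{sec:ex}

\subsection{A depth two construction}

The following is a variant of the construction of bialgebroids from depth two data in \cite{KS} and \cite{BS}. All categories and functors are $k$-linear.

Let $\cT$ be a monoidal category with unit $1$, let $\cM$ be a right and $\cN$ a left $\cT$-module category, and let $\cN\times\cM\to\cT$ be a bilinear functor compatible with both actions. All these products are written by juxtaposition, and composition by $\circ$. Suppose given $G\in\cM$, $F\in\cN$ and a morphism $\ev\colon P:=FG\to1$ such that
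\begin{equation}\label{eq:adj}
\begin{aligned}
\cM(M,GX)&\to\cT(FM,X),&\zeta&\mapsto(\ev X)\circ(F\zeta),\\
\cN(N,XF)&\to\cT(NG,X),&\xi&\mapsto(X\ev)\circ(\xi G)
\end{aligned}
\end{equation}
are bijective for all $M$, $N$ and $X$.

Put $\omega(X)=\cT(P,X)$. For $v\in\omega(X)$ let $\tilde v\colon G\to GX$ and $\hat v\colon F\to XF$ be the morphisms corresponding to $v$. For $w\in\omega(Y)$ define
\begin{equation}\label{eq:star}
v*w=(vY)\circ(F\tilde w)=(Xw)\circ(\hat vG)\in\omega(XY).
\end{equation}
Both expressions equal $(X\ev Y)\circ(\hat v\tilde w)$. This product is natural in $X$ and $Y$. It corresponds to $(\tilde vY)\circ\tilde w$ and to $(X\hat w)\circ\hat v$, so it is associative with unit $\ev$. Hence $R:=\omega(1)\cong\End(G)\cong\End(F)^\op$ is an algebra, each $\omega(X)$ is an $R$-bimodule, and $*$ induces bimodule maps
\[\mu_{X,Y}\colon\omega(X)\ot\omega(Y)\to\omega(XY).\]

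The algebra $H:=\End(P)^\op$ acts on $\omega(X)$ by $hv=v\circ h$, and $\omega(P)$ is its regular module. By \eqref{eq:star}, the bimodule structures come from $s(r)=\hat rG$ and $t(r)=F\tilde r$.

We will repeatedly use that a natural transformation which is invertible at an object is invertible at its retracts. For instance, $\Hom_H(\omega(X),\omega(Y))=\cT(X,Y)$ whenever $X$ is a retract of $P$.

\begin{Prop}\label{prop:constr}
Suppose that $GP$ is a retract of $G$. Then $H$ is a left finite $\times_R$-Hopf algebra, and the maps $\mu_{X,Y}$ are $H$-linear. Moreover:
\begin{enumerate}
\item[(i)] If $GX$ is a retract of $G$, then $\omega(X)$ is finitely generated projective as a right $R$-module, all $\mu_{X,Y}$ are bijective, and
\begin{equation}\label{eq:gamma}
\mu_{X,P}\,\gamma_{\omega(X)}(h\ot v)=(\hat vG)\circ h.
\end{equation}
\item[(ii)] Suppose there are a retract $C$ of $F$ and isomorphisms $\cT(P,NG)\cong\cN(C,N)$, natural for $N$ in a full subcategory containing $F$ and $PF$. Then $H$ is anti-Hopf.
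\end{enumerate}
\end{Prop}
\begin{proof}
The map
\[\cM(G,M)\ot_R\cM(G,GY)\to\cM(G,MY),\qquad\zeta\ot\tilde w\mapsto(\zeta Y)\circ\tilde w,\]
is bijective for $M=G$, and is $\mu_{X,Y}$ for $M=GX$. If $GX$ is a retract of $G$, then $\mu_{X,Y}$ is therefore bijective, and $\omega(X)\cong\cM(G,GX)$ is a direct summand of the right module $R$. This applies to all powers of $P$, so we may identify $H^{\ot n}$ with $\omega(P^n)$.

Put $\delta=\id_P*\id_P$, $\Delta(h)=\delta\circ h$ and $\eps(h)=\ev\circ h$. Then $\Delta$ and $\eps$ are unital bimodule maps. Naturality of $*$ gives $v*w=(vw)\circ\delta$, and hence
\begin{equation}\label{eq:diag}
(v*w)\circ h=(v\circ h_1)*(w\circ h_2).
\end{equation}
The bialgebroid axioms follow from this formula. Applied to $t(r)*\id=\id*s(r)$ it gives $h_1t(r)\ot h_2=h_1\ot h_2s(r)$. Applied to $\Delta(g)=g_1*g_2$ it shows that $\Delta$ is multiplicative. Applied to $\id*\id*\id$ it gives coassociativity, and applied to $\ev*\id=\id=\id*\ev$ it gives counitality. Finally $\eps(gs(\eps(h)))=\eps(gh)=\eps(gt(\eps(h)))$, since $\ev\circ s(r)=r=\ev\circ t(r)$. So $H$ is a left finite $\times_R$-bialgebra, and \eqref{eq:diag} says that $\mu$ is $H$-linear.

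By \eqref{eq:star} we have $\id*v=F\tilde v$ and $v*\id=\hat vG$. The second equation gives \eqref{eq:gamma}. The first shows that $\beta_H$ is the case $M=GP$ of
\[
\cM(G,M)\ot_{\End(G)}\cT(P,FG)\to\cT(P,FM),\qquad\zeta\ot h\mapsto(F\zeta)\circ h.
\]
This map is bijective for $M=G$, so $H$ is Hopf.

Under the hypothesis of (ii), formula \eqref{eq:gamma} identifies $\gamma_H$ with the composition map $\cN(F,PF)\ot_{\End(F)}\cN(C,F)\to\cN(C,PF)$. It is bijective because $C$ is a retract of $F$.
\end{proof}

\subsection{Families of monotone maps}

Monotone maps of integers and their adjoints are a familiar source of duals that differ on the two sides; see Lambek \cite{Lam}. We combine them with relations between infinite sets, which make the retract condition easy to satisfy.

For totally ordered sets $a$ and $b$, define a category $\Fam(a,b)$ as follows. An object is a countable family $X=(x_i)$ of non-decreasing maps $a\to b$. A \emph{relation} from $(x_i)$ to $(y_j)$ is a set of pairs of indices $(i,j)$, each satisfying $x_i\le y_j$ pointwise. Relations compose as usual. The morphisms of $\Fam(a,b)$ form the free $k$-modules on the sets of relations; the empty relation is a basis element like any other.

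Composition of maps, $XY=(x_iy_j)_{(i,j)}$, and the cartesian product of relations define associative bilinear functors $\Fam(b,c)\times\Fam(a,b)\to\Fam(a,c)$. A single map is regarded as a one-member family, and $1$ is the identity map. If every member of $X$ occurs infinitely often in $Y$, then $X$ is a retract of $Y$, by means of the graph of an injection of index sets and its converse.

Let $\NN=\{0,1,2,\dots\}$ and let $b$ be $\NN$ or $\ZZ$. Call a non-decreasing map $x$ \emph{tame} if $x(n)-n$ is a constant integer for all large $n$. There are countably many tame maps $g\colon\NN\to b$. Each has the tame left adjoint $g'(m)=\min\{n:m\le g(n)\}$, which satisfies
\begin{equation}\label{eq:galois}
y\le gx\iff g'y\le x,\qquad y\le xg'\iff yg\le x
\end{equation}
for non-decreasing $x,y$ with the appropriate domains and codomains. The maps $g'$ are exactly the tame maps $f\colon b\to\NN$ that take the value $0$: given $f$, put $g(n)=\max\{m:f(m)\le n\}$.

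Take $\cT=\Fam(\NN,\NN)$, $\cM=\Fam(\NN,b)$ and $\cN=\Fam(b,\NN)$. Let $G=(g_j)$ list every tame map $\NN\to b$ infinitely often. Let $F=(g'_j)$, and let $\ev\colon FG\to1$ consist of the diagonal indices $(j,j)$. By \eqref{eq:galois} the maps \eqref{eq:adj} merely rearrange triples of indices, so they are bijective. All members of $GP$ are tame, so $GP$ is a retract of $G$. Proposition~\ref{prop:constr} yields a left finite $\times_R$-Hopf algebra, which we call $H_b$.

\begin{Prop}\label{prop:Hb}
$H_\ZZ$ is anti-Hopf, and $H_\NN$ is right finite.
\end{Prop}
\begin{proof}
Let $b=\ZZ$. For tame $p\colon\NN\to\NN$ and $g\colon\NN\to\ZZ$, define $p/g\colon\ZZ\to\NN$ by
\[
(p/g)(m)=\max\bigl(\{0\}\cup\{p(n):g(n)\le m\}\bigr).
\]
For every non-decreasing $y\colon\ZZ\to\NN$ we have
\begin{equation}\label{eq:kan}
p\le yg\iff p/g\le y.
\end{equation}
The map $p/g$ is tame, and it takes the value $0$ at $g(0)-1$. This is where $b=\ZZ$ is needed. Writing $P=(p_i)$, we see that $C=(p_i/g_j)_{(i,j)}$ is a retract of $F$. By \eqref{eq:kan}, relations $P\to NG$ and relations $C\to N$ are the same sets of triples, naturally in $N$. So Proposition~\ref{prop:constr}(ii) applies.

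Let $b=\NN$. The left $R$-module $H$ is the right $\End(F)$-module $\cN(F,PF)$. Form $N$ from $PF$ by changing the value of each member at $0$ to $0$. All members of $F$ vanish at $0$, so $\cN(F,PF)=\cN(F,N)$. Since $N$ is a retract of $F$, this module is finitely generated projective.
\end{proof}

\subsection{The doubles}

Let $H=H_b$ for either choice of $b$, and let $k\neq0$. Let $\cP\subset\cT$ be the full monoidal subcategory of families of tame maps. If $g\colon\NN\to b$ is the inclusion, then $x=g'(gx)$, so every tame $x\colon\NN\to\NN$ occurs infinitely often in $P$. Thus every $X\in\cP$ is a retract of $P$, and $GX$ is a retract of $G$. Consequently $\omega$ identifies $\cP$ with a full monoidal subcategory of $\cC$ that contains $H$ and consists of finitely generated projective modules.

The left dual of $W=(w_i)\in\cP$ is $W'=(w_i')$, with the diagonal relations as $\ev$ and $\db$. The dual of a relation is its converse. We compute $L\colon\cC\to\WLC(\Id_\cC)$ by Proposition~\ref{prop:free} with this $\cP$.

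The obstruction comes from the shift $z(n)=n+1$, which satisfies $z'z=1$.

\begin{Lem}\label{lem:shift}
Let $x\le y$ be tame maps $\NN\to\NN$.
\begin{enumerate}
\item[(i)] If $z\le y'zx$, then $x=y$.
\item[(ii)] If $1\le y'x$, then $x=1$ if and only if $y=1$.
\item[(iii)] We have $z\not\le y'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Note that $y'(m)>n$ is equivalent to $m>y(n)$. In (i) this gives $x(n)+1>y(n)$ for all $n$. In (ii), if $y=1$ then $1\le x\le1$. If $x=1$, then $y'(n+1)>n$ gives $y(n)\le n$. Part (iii) holds because $y'(0)=0$.
\end{proof}

\begin{Prop}\label{prop:nothopf}
$D(H_b)$ is not Hopf.
\end{Prop}
\begin{proof}
By Corollary~\ref{cor:double}(i) it suffices to show that
\[\Phi=\Phi_{z,L(1)}\colon L(z\ot L(1))\to L(z)\ot L(1)\]
is not invertible. The functor $\cC(z,-)$ preserves colimits, so
\begin{equation}\label{eq:coend}
\cC\bigl(z,L(z)\ot L(1)\bigr)=\int^{W,U\in\cP}\cP(z,W'zWU'U).
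\end{equation}
We construct a nonzero linear form on this module that vanishes on the image of $\cC(z,\Phi)$.

A relation $\rho\colon z\to W'zWU'U$ is a set of quadruples $(i,i_1,j,j_1)$ with $z\le w_i'zw_{i_1}u_j'u_{j_1}$. Put $\tau(\rho)=1$ if $\rho$ contains a quadruple $(i,i,j,j)$ with $w_i=z$ and $u_j=1$. Put $\tau(\rho)=0$ otherwise, and extend linearly.

To check dinaturality in $W$, take relations $\alpha\colon W\to V=(v_l)$ and $\rho\colon z\to V'zWU'U$. Consider the quadruples $(l,i,j,j)\in\rho$ with $(i,l)\in\alpha$ and $u_j=1$. If we apply $\alpha$ to the factor $W$, then $\tau$ is $1$ exactly when one of these quadruples has $v_l=z$. If we apply the dual of $\alpha$ to the factor $V'$, then $\tau$ is $1$ exactly when one of them has $w_i=z$. Each of them satisfies $w_i\le v_l$ and $z\le v_l'zw_i$, so $w_i=v_l$ by Lemma~\ref{lem:shift}(i). The two values agree.

For dinaturality in $U$, take relations $\alpha\colon U\to V$ and $\rho\colon z\to W'zWV'U$. Consider the quadruples $(i,i,l,j)\in\rho$ with $(j,l)\in\alpha$ and $w_i=z$. They satisfy $u_j\le v_l$ and $z\le zv_l'u_j$, that is, $1\le v_l'u_j$. By Lemma~\ref{lem:shift}(ii), $u_j=1$ if and only if $v_l=1$, and again the two values agree.

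So $\tau$ is defined on \eqref{eq:coend}. It takes the value $1$ on the nonempty relation for $W=z$ and $U=1$.

The module $\cC(z,L(z\ot L(1)))$ is spanned by the classes of relations $\rho\colon z\to W'zU'UW$. By \eqref{eq:sigmaL} and \eqref{eq:Phi}, $\Phi$ sends such a class to the class of
\[
z\xrightarrow{\ \rho\ }W'zU'UW\xrightarrow{\ W'z\,\db\,U'UW\ }W'zW\,(UW)'(UW).
\]
This relation consists of the quadruples $(i,l,(j,l),(j_1,i_1))$ with $(i,j,j_1,i_1)\in\rho$ and $l$ arbitrary. If $\tau$ were $1$ on it, then $\rho$ would contain some $(i,j,j,i)$ with $w_i=z$ and $u_jz=1$. This would give
\[z\le z'z\,u_j'\,u_jz=u_j',\]
contrary to Lemma~\ref{lem:shift}(iii).
\end{proof}

\begin{Prop}\label{prop:notanti}
$D(H_\NN)$ is not anti-Hopf.
\end{Prop}
\begin{proof}
Here $F$ and $G$ belong to $\cP$. For $V\in\cC$ let $V_0$ be the sum of the images of all morphisms $F\to V$. An index $j$ with $g_j=1$ gives split epimorphisms $\pi_F\colon F\to1$ and $\pi_G\colon G\to1$, hence a split epimorphism $\pi=\pi_F\pi_G\colon P\to1$. For $V\in\cP$, formula \eqref{eq:gamma} gives
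\[
(V\ot\pi)\gamma_V(h\ot v)=(V\pi_F)\circ\hat v\circ(F\pi_G)\circ h,
\]
which factors through $F$. So $(V\ot\pi)\gamma_V$ has image in $V_0$. By naturality the same holds for all $V\in\cC$.

Let $X=L(z)$, and suppose that $D(H)$ is anti-Hopf. Then $L(\gamma_X)$ is surjective by Corollary~\ref{cor:double}(ii), and therefore so is $L(X_0)\to L(X)$. Since $F$ and $z$ are finitely generated projective, the module
\[
\cC(z,L(X))=\int^{W,U\in\cP}\cP(z,W'U'zUW)
\]
is then spanned by the classes of composites $(W'\alpha W)\circ\rho$, where $\rho\colon z\to W'FW$ and $\alpha\colon F\to U'zU$ are relations.

Let $\tau$ be $1$ on a relation $z\to W'U'zUW$ if it contains some $(i,j,j,i)$ with $w_i=u_j=1$, and $0$ otherwise. Dinaturality is checked as in the preceding proof, this time with Lemma~\ref{lem:shift}(i) in both variables. The form is nonzero, as one sees for $W=U=1$. But if $\tau((W'\alpha W)\circ\rho)=1$, then $z\le f$ for some member $f$ of $F$, which Lemma~\ref{lem:shift}(iii) excludes. So $\tau$ vanishes on a spanning set, a contradiction.
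\end{proof}

\subsection{Families with interlacing labels}

For the last example we attach labels to the members of a family. A \emph{label} is an eventually constant sequence of integers $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$. Write $\lambda\prec\nu$ if
\[\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots.\]
This relation is reflexive and implies $\lambda\le\nu$ termwise. The following two properties are immediate.
\begin{enumerate}
\item[(L1)] If the two ends of a termwise non-decreasing finite chain of labels are related by $\prec$, then so are any two of its terms, in their given order.
\item[(L2)] If $c\ge\lambda_1$ and $c\ge\nu_1$, then $\lambda\prec\nu$ if and only if $\nu\prec(c,\lambda_1,\lambda_2,\dots)$.
\end{enumerate}

Let $a=\ZZ\cup\{-\infty\}$ and $\cT=\Fam(a,a)$. Define $\cM$ and $\cN$ like $\Fam(a,\ZZ)$ and $\Fam(\ZZ,a)$, except that every member carries a label. A relation in $\cM$ may join a member labelled $\lambda$ to one labelled $\nu$ only if $\lambda\prec\nu$. In $\cN$ the condition is $\nu\prec\lambda$. To compose relations, compose as usual and delete the pairs that violate the label condition. This is associative by (L1).

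The category $\cT$ acts without changing labels. For $N\in\cN$ and $M\in\cM$, let $NM\in\cT$ consist of the composites $yx$ for those pairs of members $(y,\nu)$ of $N$ and $(x,\lambda)$ of $M$ with $\lambda\prec\nu$. The product of two relations is their cartesian product restricted to these index sets. This is functorial by (L1): for two composable pairs of arrows whose source and target pairs are retained, the six labels form a non-decreasing chain whose ends are related by $\prec$.

Let $G$ list infinitely often every pair $(g,\lambda)$ in which $g\colon a\to\ZZ$ is tame and equals $\lambda_1$ at $-\infty$ and at all sufficiently small integers. Let $F$ consist of the corresponding pairs $(g',\lambda)$. Its members are exactly the pairs $(f,\lambda)$ with $f\colon\ZZ\to a$ tame and
\[f(m)=-\infty\iff m\le\lambda_1.\]
With the diagonal relation as $\ev$, the maps \eqref{eq:adj} are again rearrangements of triples, hence bijective.

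Let $S$ be the set of tame maps $a\to a$ that equal $-\infty$ at $-\infty$ and at all sufficiently small integers. Since $\lambda\prec\nu$ implies $\lambda_1\le\nu_1$, all members of $P=FG=(p_i)$ lie in $S$. For any family $X$ with members in $S$, all members of $GX$ occur in $G$. So $GX$ is a retract of $G$, and $PX$ is a retract of $P$. In particular Proposition~\ref{prop:constr} gives a left finite $\times_R$-Hopf algebra $H$.

\begin{Prop}\label{prop:third}
This $H$ is anti-Hopf, and $A$ is the left dual of an $H$-module. If $k\neq0$, then $\theta_H$ is not surjective.
\end{Prop}
\begin{proof}
Consider those $N\in\cN$ whose members $(y,\nu)$ satisfy $y(\nu_1)=-\infty$. They include $F$ and $PF$. For members $p$ of $P$ and $(g,\lambda)$ of $G$, define $p/g$ as before, with $-\infty$ in place of $0$. Then \eqref{eq:kan} holds, $p/g$ is tame, and there is a largest integer $c$ with $(p/g)(c)=-\infty$.

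A relation $P\to NG$ may contain the triple given by $p$, $(y,\nu)$ and $(g,\lambda)$ if and only if
\begin{equation}\label{eq:triple}
p/g\le y\quad\text{and}\quad\lambda\prec\nu.
\end{equation}
The first condition forces $\nu_1\le c$. So \eqref{eq:triple} is impossible if $c<\lambda_1$. If $c\ge\lambda_1$, then by (L2) it says that $(p/g,(c,\lambda_1,\lambda_2,\dots))$ may be joined to $(y,\nu)$ in $\cN$.

Let $C$ be the family of these labelled maps, indexed by the pairs of indices of $P$ and $G$ with $c\ge\lambda_1$. It is a retract of $F$, and $\cT(P,NG)\cong\cN(C,N)$. This is natural in $N$: on both sides one composes relations and then deletes the triples that violate \eqref{eq:triple}. By Proposition~\ref{prop:constr}(ii), $H$ is anti-Hopf.

Next put $w_i(m)=p_i(m+1)-1$, where $-\infty\pm1=-\infty$, and let $W=(w_i)$. Its members lie in $S$, so $\omega(W)$ is left rigid by Proposition~\ref{prop:constr}(i). We have
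\begin{align*}
A=[H,I]_\ell&=\cC(H\ot H,I)=\cT(PP,1),\\
\omega(W)^*=[\omega(W),I]_r&=\cC(H\ot\omega(W),I)=\cT(PW,1).
\end{align*}
Here $H$ acts through the second factor in the first line, and through the first factor in the second line. Now $p_ip_j\le1$ if and only if $p_jw_i\le1$, because each inequality fails exactly when there are integers $m,n$ with $p_j(n)\ge m$ and $p_i(m)>n$. Exchanging the two indices is therefore an $H$-linear isomorphism $A\cong\omega(W)^*$.

Finally, $[H,H]_\ell=\cT(PP,P)$, and by Lemma~\ref{lem:theta}(iv)
\[\theta_H(f\ot v)=(fv)\circ(P\delta)\qquad\text{for }f\colon PP\to1,\ v\colon P\to P.\]
If $f$ and $v$ are relations, then so is this composite. It joins $(i,j)$ to $l$ only if $p_j\le pq$ and $q\le p_l$ for some $p,q\in S$. In that case $p_j$ equals $-\infty$ wherever $p_l$ does.

For $c\in\ZZ$ let $e_c(n)=n$ for $n>c$ and $e_c(n)=-\infty$ otherwise. This is a member of $P$, namely $g'g$ for $g(n)=\max(n,c)$. Since $e_1e_0=e_1$, there is a one-element relation $PP\to P$ with $p_i=p_l=e_1$ and $p_j=e_0$. But $e_1(1)=-\infty$ and $e_0(1)=1$, so this basis element is not in the image of $\theta_H$.
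\end{proof}

\end{document}
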